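\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Uniqueness of Furstenberg systems]{Uniqueness of Furstenberg systems of Hardy field iterates}
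\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,\nu,S)$ be any measure preserving system, $g\in L^\infty(\nu)$, and $1<c<2$. We prove that for almost every $y$ the sequence $(g(S^{[n^c]}y))$ has a unique Furstenberg system, and we compute its correlations. This amounts to a pointwise ergodic theorem for multiple averages of arbitrary length, and it confirms an expectation of Frantzikinakis in this range of exponents. As an application we get almost everywhere convergence of the averages of $f(T^nx)\,g(S^{[n^c]}x)$ when $T$ has zero entropy and need not commute with $S$. With a continuous time parameter, we prove convergence of the correlations for every non-integer $c>1$. The results extend to Hardy field functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $(Y,\nu,S)$ be a measure preserving system and $g\in L^\infty(\nu)$. The statistics of the sequence $(g(S^{[n^{3/2}]}y))$ are encoded by its Furstenberg systems. Frantzikinakis \cite[Theorem~1.6]{F} studied these for sequences $(g(S^{[a(n)]}y))$, where $a$ is a Hardy field function with $t^{d+\varepsilon}\prec a(t)\prec t^{d+1}$. He showed that every sequence of scales has a \emph{subsequence} along which, for almost every $y$, the correlations exist and define a system of a very special kind. He expected the subsequence to be unnecessary, and observed that removing it amounts to proving almost everywhere convergence of the averages
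\begin{equation}\label{E:main}
\frac1N\sum_{n=1}^N g_1(S^{[a(n+h_1)]}y)\cdots g_\ell(S^{[a(n+h_\ell)]}y),
\end{equation}
which he regarded as out of reach.

For arbitrary systems, pointwise convergence of multiple averages is known for two linear iterates \cite{Bo}, for polynomials of distinct degrees \cite{KMT,KMPWW} and some Piatetski-Shapiro versions of them \cite{Mo}, and for two iterates that are multiples of one fractional power \cite{Da,FK,X}. Some continuous time polynomial averages are treated in \cite{HSX}. Under assumptions on the system, one can handle polynomial iterates for $K$-systems \cite{DL}, and a recent preprint \cite{O} treats linear iterates for mixing systems. These results do not cover \eqref{E:main}, where there are arbitrarily many asymptotically equal iterates and nilfactors of every order can affect the limit. As far as we know, only mean convergence \cite{BMR,F} was available for these averages when $\ell\geq2$ and $d\geq1$. For polynomial $a$, their pointwise convergence appears as an unproved hypothesis in \cite{FH23}.

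We prove that \eqref{E:main} converges almost everywhere, for every system and every $\ell$, when $t^{1+\varepsilon}\prec a(t)\ll t^2/(\log t)^3$ (Theorem~\ref{T:discrete}). This gives uniqueness of the Furstenberg system and an explicit formula for it. It also turns the mean ergodic theorem \cite[Corollary~1.7]{F} for non-commuting transformations into a pointwise one (Corollary~\ref{C:zero}). When the sum over $n$ is replaced by an integral, we prove convergence for every $d\geq1$ (Theorem~\ref{T:continuous}). We do not settle the discrete problem for $d\geq2$; Section~\ref{SS:problems} isolates the missing estimate.

\subsection{Definitions and notation}\label{SS:notation}
We write $[N]:=\{1,\dots,N\}$, $[t]$ for the integer part, $e(t):=e^{2\pi it}$, and $\E_{n\in A}$ for the average over a finite set $A$. The notation $a\prec b$ means $a/b\to0$, while $a\ll b$ means $a=O(b)$, and $a\asymp b$ means that $a/b$ lies between two positive constants. The Lebesgue measure of $A\subset\R$ is $|A|$.

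For $F\colon\R\to\C$ we let $\widehat F(\xi):=\int F(x)e(-\xi x)\,dx$ and
$$
\Delta_tF(x):=F(x+t)\overline{F(x)},\qquad \Delta_{(t_1,\dots,t_q)}:=\Delta_{t_1}\cdots\Delta_{t_q}.
$$
These operators commute. For $q=0$ the operator is the identity and integrals over $\R^q$ are omitted. On a system we let $\Delta_ng:=S^ng\cdot\overline g$. The symbol $\E^H_{n\in\Z^q}$ denotes the average over $n=m-m'$ with $m,m'\in[H]^q$.

Finally, we let $N_k:=[\exp(k^{9/10})]$. Since $N_{k+1}/N_k\to1$, a bounded measurable function $P$ satisfies $\frac1N\int_0^NP\to L$ if and only if $\frac1{N_k}\int_{N_k}^{2N_k}P\to L$. The same holds for sums.

\subsection{Results about Hardy field iterates}
Our main result is the following; the terminology is recalled in Section~\ref{S:ergodic}.

\begin{theorem}\label{T:discrete}
Let $a\colon\R_+\to\R_+$ be a Hardy field function with
$$
t^{1+\varepsilon}\prec a(t)\ll t^2/(\log t)^3
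$$
for some $\varepsilon>0$. Let $(Y,\nu,S)$ be a system with ergodic decomposition $\nu=\int\nu_y\,d\nu(y)$.
\begin{enumerate}
\item For all $\ell\in\N$, $h_1,\dots,h_\ell\in\Z$, and $g_1,\dots,g_\ell\in L^\infty(\nu)$, for almost every $y\in Y$ the following limits exist and are equal:
\begin{equation}\label{E:formula}
\lim_{N\to\infty}\E_{n\in[N]}\prod_{j=1}^\ell g_j(S^{[a(n+h_j)]}y)
=\lim_{M\to\infty}\frac1M\int_0^M\!\!\int_0^1\!\!\int\prod_{j=1}^\ell S^{[u+h_jv]}g_j\,d\nu_y\,du\,dv.
\end{equation}
\item For every $g\in L^\infty(\nu)$ and almost every $y\in Y$, the sequence $(g(S^{[a(n)]}y))$ has a unique Furstenberg system. This system is strongly stationary and has trivial spectrum, and its ergodic components are direct products of infinite-step nilsystems and Bernoulli systems.
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ The theorem applies to $t^c$ for $1<c<2$, in particular to the example $t^{3/2}$ featured in \cite{F}. The new assertions are the existence of the limit along all $N$ and the formula \eqref{E:formula}. The structural properties in Part~(2) are those found in \cite{F} along subsequences.

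$\bullet$ By \eqref{E:formula}, the Furstenberg system does not depend on $a$, and it depends on $y$ only through $\nu_y$.
\end{remarks}

For weak mixing systems the formula simplifies.

\begin{corollary}\label{C:wm}
Let $a$ be as in Theorem~\ref{T:discrete}, let $(Y,\nu,S)$ be weak mixing, and let $g\in L^\infty(\nu)$. Then for almost every $y$ the sequence $(g(S^{[a(n)]}y))$ is generic for the product measure $(g_*\nu)^\Z$.
\end{corollary}

Thus if $\nu(A)=1/2$, the binary sequence $(\one_A(S^{[n^{3/2}]}y))$ is normal for almost every $y$, even when $S$ is rigid. For general systems, the disjointness argument of \cite{F} can now be run at a single point.

\begin{corollary}\label{C:zero}
Let $a$ be as in Theorem~\ref{T:discrete}, let $(X,\mu,S)$ be a system, and let $g\in L^\infty(\mu)$.
\begin{enumerate}
\item There is a set of full measure of points $x\in X$ such that, for every bounded sequence $w$ that is ergodic and has zero entropy,
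$$
\lim_{N\to\infty}\E_{n\in[N]}\,w(n)\big(g(S^{[a(n)]}x)-\E(g|\CI_S)(x)\big)=0.
$$
\item If $(X,\mu,T)$ has zero entropy and $f\in L^\infty(\mu)$, then for almost every $x\in X$
$$
\lim_{N\to\infty}\E_{n\in[N]}\,f(T^nx)\,g(S^{[a(n)]}x)=\E(f|\CI_T)(x)\cdot\E(g|\CI_S)(x).
$$
No commutativity of $T$ and $S$ is assumed.
\end{enumerate}
\end{corollary}

\subsection{Results about continuous parameter averages}
We deduce Theorem~\ref{T:discrete} from the next result, which covers all the superlinear growth rates of \cite[Theorem~1.6]{F}.

\begin{theorem}\label{T:continuous}
Let $a\colon\R_+\to\R_+$ be a Hardy field function with $t^{d+\varepsilon}\prec a(t)\prec t^{d+1}$ for some $d\in\N$ and $\varepsilon>0$. For every system $(Y,\nu,S)$, $\ell\in\N$, $h_1,\dots,h_\ell\in\Z$, and $g_1,\dots,g_\ell\in L^\infty(\nu)$, the averages
\begin{equation}\label{E:cont}
\frac1N\int_0^N\prod_{j=1}^\ell g_j(S^{[a(t+h_j)]}y)\,dt
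\end{equation}
converge for almost every $y\in Y$.
\end{theorem}

The main step is to show that a Host--Kra factor is characteristic for pointwise convergence. Here $a$ may also be a polynomial.

\begin{theorem}\label{T:char}
Let $a\colon\R_+\to\R_+$ be a Hardy field function of at most polynomial growth with $t^{1+\varepsilon}\prec a(t)$ for some $\varepsilon>0$. Let $(Y,\nu,S)$ be ergodic, $\ell\geq2$, $h_1,\dots,h_\ell\in\Z$ be distinct, and $g_1,\dots,g_\ell\in L^\infty(\nu)$. If $\E(g_j|\CZ_{\ell-2})=0$ for some $j$, then the averages \eqref{E:cont} tend to $0$ for almost every $y\in Y$.
\end{theorem}

The proof uses no oscillation or variational inequalities. At scale $N$ we consider the set $E$ of starting points along an orbit for which the average is large. We show that if $E$ has density at least $N^{-\gamma}$, then $g_j$ has a large uniformity norm at a \emph{bounded} scale, with a lower bound that does not involve the density (Proposition~\ref{P:sparse}). Birkhoff's theorem excludes this, and the Borel--Cantelli lemma finishes the proof.

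The mechanism is as follows. Moving the starting point by $Nr$ can be absorbed in a change of time, which displaces the $j$-th iterate by $-h_j\lambda r$. So $E$ supplies a sparse set of common differences for an $\ell$-term linear pattern. By itself such a set is of no use, since it could lie in a Bohr set. But the factor $\lambda$ varies nonlinearly with time, and this destroys any concentration of that kind.

Several ingredients are borrowed. The passage from orbits to systems is Calder\'on's \cite{Ca}. Lemma~\ref{L:CS} is the Cauchy--Schwarz step of Gowers \cite{Go}, with a weight carried along as in \cite{GT}. The duplication of a variable in Lemma~\ref{L:sup} is in the spirit of the $TT^*$ argument of \cite{SW}. Comparing a sum along a fractional power with an integral, after smoothing near the integers, is also the strategy of Xiao \cite{X}, whose estimate is different from our Lemma~\ref{L:compare}.

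\subsection{Open problems}\label{SS:problems}
The upper bound on $a$ in Theorem~\ref{T:discrete} enters the proof of convergence only through Lemma~\ref{L:compare}, which uses that $a'$ is almost constant on long intervals.

\begin{problem}
Let $a$ be as in Theorem~\ref{T:continuous} with $d\geq2$. Is the left-hand side of \eqref{E:compare} $O((\log N)^{-6/5})$?
\end{problem}

A positive answer would give uniqueness of the Furstenberg system for such $a$, by the argument of Section~\ref{S:discrete}. The case of polynomial iterates \cite[Problem~1]{F} also remains open.

\section{Background in ergodic theory}\label{S:ergodic}

\subsection{Host--Kra factors}
A system is an invertible measure preserving transformation $S$ of a Lebesgue probability space, and $\CI_S$ is its invariant $\sigma$-algebra. Suppose that $(Y,\nu,S)$ is ergodic. We use three results of Host and Kra \cite{HK} about the factors $\CZ_k$ and the associated averages.
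\begin{itemize}
\item If $\E(g|\CZ_{s-1})=0$, then the averages of $\int\Delta_ng\,d\nu$ over boxes of $\Z^s$ tend to $0$ as the side lengths tend to infinity.
\item Each $\CZ_k$ is an inverse limit of nilsystems, and $\CZ_0$ is trivial.
\item For all $h_j\in\Z$ and bounded $g_j$, the limit $\lim_{M\to\infty}\E_{m\in[M]}\int\prod_jS^{h_jm}g_j\,d\nu$ exists.
\end{itemize}
If the system is weak mixing and the $h_j$ are distinct, the last limit is $\prod_j\int g_j\,d\nu$ \cite{Fu}.

For $s,H\in\N$ and $g\in L^\infty(\nu)$ we define the non-negative function
$$
\Psi_Hg:=\E^H_{n\in\Z^{s-1}}\big|\E_{m\in[H]}S^m\Delta_ng\big|^2.
$$
The same formula, with $S$ the translation by $1$, defines $\Psi_HG$ for $G\colon\R\to\C$. Since $\int\Psi_Hg\,d\nu=\E^H_{n\in\Z^s}\int\Delta_ng\,d\nu$, the first result above gives
\begin{equation}\label{E:Psi}
\E(g|\CZ_{s-1})=0\quad\Longrightarrow\quad\lim_{H\to\infty}\int\Psi_Hg\,d\nu=0.
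\end{equation}

On nilsystems we use the following statement, which rests on the equidistribution results of Bergelson, Moreira, and Richter \cite{BMR}.

\begin{proposition}[{\cite[Proposition~5.5]{F}}]\label{P:nil}
Let $a$ be as in Theorem~\ref{T:continuous}, let $X=G/\Gamma$ be a nilmanifold, $b\in G$, $F_1,\dots,F_\ell\in C(X)$, and $h_1,\dots,h_\ell\in\Z$. Then $\E_{n\in[N]}\prod_jF_j(b^{[a(n+h_j)]}x)$ converges for every $x\in X$.
\end{proposition}

\subsection{Furstenberg systems and strong stationarity}
Let $w$ be a sequence with values in a closed disc $D\subset\C$, and let $\sigma$ be the shift on $D^\Z$. Each weak-star limit point of the measures $\E_{n\in[N]}\delta_{\sigma^nw}$ defines a \emph{Furstenberg system} of $w$. The system is \emph{unique} if these measures converge. By the Stone--Weierstrass theorem, this happens exactly when all the correlations
\begin{equation}\label{E:corr}
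\lim_{N\to\infty}\E_{n\in[N]}\prod_{j=1}^\ell w_j(n+h_j),\qquad w_j\in\{w,\overline w\},\ h_j\in\Z,
\end{equation}
exist. The sequence is \emph{ergodic}, or has \emph{zero entropy}, if all its Furstenberg systems have that property. A system has \emph{trivial spectrum} if $1$ is its only eigenvalue.

\begin{theorem}\label{T:known}\
\begin{enumerate}
\item Suppose that the correlations \eqref{E:corr} exist and are unchanged when all $h_j$ are multiplied by any $r\in\N$. Then the Furstenberg system of $w$ is strongly stationary. It has trivial spectrum, and its ergodic components are direct products of infinite-step nilsystems and Bernoulli systems.
\item A system with the last two properties is disjoint from all ergodic systems of zero entropy.
\item If $(X,\mu,T)$ has zero entropy and $f\in L^\infty(\mu)$, then for almost every $x$ the sequence $(f(T^nx))$ is ergodic and has zero entropy.
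\end{enumerate}
\end{theorem}

Part~(1) is due to Jenvey and Frantzikinakis \cite{J,Fr04}; see \cite[Theorem~2.1 and Lemma~2.2]{F}. Part~(2) is \cite[Proposition~3.12]{FH18}, and Part~(3) follows from \cite[Proposition~2.5]{F}.

\section{Background on Hardy fields}
A Hardy field is a field of germs of real functions at $+\infty$ that is closed under differentiation. As in \cite{F}, our Hardy fields are translation invariant. Every element of a Hardy field is eventually monotone, and the function $t$ can always be adjoined to the field.

From now on $a$ satisfies the assumptions of Theorem~\ref{T:char}, with $\varepsilon\leq1$, and $N$ is a large integer. We set
$$
U:=a(N),\qquad J:=[a(N),a(2N)],\qquad R:=N^{\varepsilon/4},\qquad Q:=R^2,
$$
and for $u=a(t)$ we let
$$
p(u):=\frac{\one_J(u)}{Na'(t)},\qquad\lambda(u):=\frac{Na''(t)}{a'(t)}.
$$
Thus $p$ is the density of $a(t)$ when $t$ is uniform in $[N,2N]$. Implied constants may depend on $a$, $\ell$, and the shifts $h_j$.

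\begin{lemma}\label{L:Hardy}
For $t\in[N/2,3N]$ and $u=a(t)$ we have
\begin{gather*}
a(t)\asymp U,\qquad a'(t)\asymp U/N,\qquad a''(t)\asymp U/N^2,\qquad a'''(t)\ll U/N^3,\\
\lambda(u)\asymp1,\qquad\lambda'(u)\ll1/U,\qquad(\log\lambda)''(u)\asymp1/U^2.
\end{gather*}
The supremum and the total variation of $p$ are $O(1/U)$.
\end{lemma}

\begin{proof}
By l'Hospital's rule, $\beta(t):=ta'(t)/a(t)$ tends to the finite limit $c:=\lim\log a(t)/\log t>1$. If a Hardy field function $f$ has a finite limit, then $tf'(t)\to0$, since any other limit would make $f$ unbounded. By induction, $t^k\beta^{(k)}(t)\to0$ for all $k\geq1$.

The function $a_N(t):=a(Nt)/U$ satisfies $a_N(1)=1$ and $(\log a_N)'(t)=\beta(Nt)/t$. Hence $a_N(t)\to t^c$ in $C^4$ on compact subsets of $(0,\infty)$, which gives the first line. It also follows that $\lambda(Uu)=(a_N''/a_N')(a_N^{-1}(u))$ tends to $(c-1)u^{-1/c}$ in $C^2$ on compact subsets of $(0,\infty)$. The logarithm of the limit has second derivative $1/(cu^2)$, which gives the second line. Finally, $p$ is monotone on $J$ and is $O(1/U)$.
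\end{proof}

Let $\CL_K$ be the set of $K$-Lipschitz functions $G\colon\R\to[-1,1]$. Given $G_1,\dots,G_\ell\in\CL_K$, we define
$$
B_N(x):=\frac1N\int_N^{2N}\prod_{j=1}^\ell G_j(x+a(t+h_j))\,dt,\qquad\varphi_j(u):=a(a^{-1}(u)+h_j)-u.
$$
The next lemma describes the effect of moving the starting point.

\begin{lemma}\label{L:shift}
Uniformly in $G_1,\dots,G_\ell\in\CL_K$, $x\in\R$, $r\in[0,R]$, and $\zeta\in[0,Q]$, we have
\begin{equation}\label{E:shift}
B_N(x+Nr)=\int\prod_{j=1}^\ell G_j\big(x+u+\varphi_j(u)+\zeta-h_j\lambda(u)r\big)\,p(u)\,du+o(1).
\end{equation}
In particular, $B_N(x+\zeta)=B_N(x)+o(1)$ uniformly for $\zeta\in[0,1]$.
\end{lemma}

\begin{proof}
We have $B_N(x)=\int\prod_jG_j(x+u+\varphi_j(u))\,p(u)\,du$. Let $k:=Nr-\zeta$, so that $|k|\leq2NR=o(U)$. Substituting $u-k$ for $u$ gives
$$
B_N(x+Nr)=\int\prod_{j=1}^\ell G_j\big(x+u+\zeta+\varphi_j(u-k)\big)\,p(u-k)\,du.
$$
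Replacing $p(u-k)$ by $p(u)$ costs $O(|k|/U)=o(1)$. By Lemma~\ref{L:Hardy}, for $u=a(t)$ we have
$$
\varphi_j'(u)=\frac{a'(t+h_j)-a'(t)}{a'(t)}=\frac{h_j\lambda(u)}N+O(N^{-2}).
$$
Since $\lambda'\ll1/U$, it follows that for $u\in J$
$$
\varphi_j(u-k)=\varphi_j(u)-h_j\lambda(u)r+O\Big(\frac QN+\frac{NR^2}U\Big).
$$
The error is $o(1)$ because $U\geq N^{1+\varepsilon}$, and \eqref{E:shift} follows from the Lipschitz bound. The last assertion is the case $r=0$.
\end{proof}

\section{Proof of results concerning continuous parameter averages}

\subsection{Proof of Theorems~\ref{T:char} and \ref{T:continuous}}
Both theorems are consequences of the following statement about functions on the line. It is essential that $C$ does not depend on $H$, and that the lower bound does not involve the density of $E$.

\begin{proposition}\label{P:sparse}
Let $\ell\geq2$, $s:=\ell-1$, and let $h_1=0,h_2,\dots,h_\ell$ be distinct integers. There are $\gamma>0$ and $C\geq1$, depending only on these data and on $a$, with the following property. Let $\eta>0$, $K\geq1$, $H\in\N$, and let $N$ be sufficiently large. If $G_1,\dots,G_\ell\in\CL_K$ and the set
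$$
E:=\{x\in[0,U]\colon B_N(x)\geq\eta\}
$$
satisfies $|E|\geq N^{-\gamma}U$, then
\begin{equation}\label{E:sparse}
\frac1U\int_0^{CU}\Psi_HG_1(z)\,dz\geq\frac{\eta^{2^s}}C.
\end{equation}
\end{proposition}

We first explain how to attach Lipschitz functions to an orbit. By multilinearity we may always assume that the $g_j$ take values in $[-1,1]$. For $0<\kappa<1/2$ let $\chi(x):=\min\{1,\operatorname{dist}(x,\Z)/\kappa\}$ and
\begin{equation}\label{E:G}
G_{j,y}(x):=\chi(x)\,g_j(S^{[x]}y).
\end{equation}
These functions belong to $\CL_{1/\kappa}$. We write $B_N(x;y)$ for the corresponding average, and note that $B_N(x+m;y)=B_N(x;S^my)$ for $m\in\Z$. The periodic function $1-\chi$ has mean $\kappa$, and $p$ has total variation $O(1/U)$. Hence, uniformly in $y$,
\begin{equation}\label{E:chi}
\Big|B_N(0;y)-\frac1N\int_N^{2N}\prod_{j=1}^\ell g_j(S^{[a(t+h_j)]}y)\,dt\Big|\leq\ell\kappa+o(1).
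\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:char} assuming Proposition~\ref{P:sparse}]
After relabelling and translating $t$, we may assume that $\E(g_1|\CZ_{s-1})=0$ and $h_1=0$. Fix $\kappa$ and $\eta>0$. By \eqref{E:Psi} we can choose $H$ so that
\begin{equation}\label{E:H}
2(C+1)\int\Psi_Hg_1\,d\nu<\eta^{2^s}/C.
\end{equation}
Let $Y_N$ be the set of $y\in Y$ such that
\begin{equation}\label{E:YN}
B_N(0;y)\geq2\eta\qquad\text{and}\qquad\frac1U\sum_{|m|\leq(C+1)U}\Psi_Hg_1(S^my)<\frac{\eta^{2^s}}C.
\end{equation}
We claim that $\nu(Y_N)\ll N^{-\gamma}$ for large $N$.

Fix $y$, and let $M_y$ be the set of integers $m\in[0,U-1]$ with $S^my\in Y_N$. Suppose that $M_y$ is non-empty. We have $\Psi_HG_{1,y}(z)\leq\Psi_Hg_1(S^{[z]}y)$, so the second condition in \eqref{E:YN}, applied at any one point $S^my$ with $m\in M_y$, shows that \eqref{E:sparse} fails for $G_{1,y}$. Hence the set $E$ defined by the functions $G_{j,y}$ has measure less than $N^{-\gamma}U$. By the last assertion of Lemma~\ref{L:shift}, $E$ contains $[m,m+1]$ for each $m\in M_y$. So $M_y$ has at most $N^{-\gamma}U$ elements, for every $y$. Integrating in $y$ gives $[U]\,\nu(Y_N)\leq N^{-\gamma}U$, which proves the claim.

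By the Borel--Cantelli lemma, almost every $y$ lies in only finitely many of the sets $Y_{N_k}$. By \eqref{E:H} and Birkhoff's theorem, almost every $y$ satisfies the second condition in \eqref{E:YN} for all large $N$. Therefore $\limsup_kB_{N_k}(0;y)\leq2\eta$ almost everywhere. The same applies to $-g_1$, and $\eta$ is arbitrary, so $B_{N_k}(0;y)\to0$ almost everywhere. We now let $\kappa\to0$ along a sequence in \eqref{E:chi} and use the last remark of Section~\ref{SS:notation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:continuous}]
By the ergodic decomposition we may assume that the system is ergodic. Multiplying together functions with equal shifts, and adding a constant function if necessary, we may assume that the $h_j$ are distinct and $\ell\geq2$. Theorem~\ref{T:char} lets us replace each $g_j$ by $\E(g_j|\CZ_{\ell-2})$. Applied to the two functions $g-\int g\,d\nu$ and $1$, it also shows that for every $g\in L^\infty(\nu)$ and $h\in\Z$
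\begin{equation}\label{E:single}
\frac1N\int_0^Ng(S^{[a(t+h)]}y)\,dt\to\int g\,d\nu\qquad\text{for almost every }y.
\end{equation}

Given $\delta>0$, there are a factor map $\pi$ onto a nilsystem $(X,b)$ and continuous functions $F_j\colon X\to[-1,1]$ with $\|g_j-F_j\circ\pi\|_{L^1(\nu)}\leq\delta$. By \eqref{E:single}, replacing each $g_j$ by $F_j\circ\pi$ changes \eqref{E:cont} by at most $\ell\delta+o(1)$ for almost every $y$. For $N\in\N$ the new average equals
$$
\int_0^1\frac1N\sum_{n=0}^{N-1}\prod_{j=1}^\ell F_j\big(b^{[a(n+\beta+h_j)]}\pi(y)\big)\,d\beta.
$$
This converges, by Proposition~\ref{P:nil} for the functions $a(\cdot+\beta)$ and dominated convergence. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Three preliminary estimates}
For $L>0$, let $\CB_L$ be the set of measurable functions $F\colon\R\to\C$ that are bounded by $1$ and vanish outside some interval of length $L$. This set is preserved by each $\Delta_t$. Given $b_1,\dots,b_m\in\R$, functions $F_1,\dots,F_m\in\CB_L$, and a bounded compactly supported weight $W$, we let
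$$
I(W;F_1,\dots,F_m):=\frac1L\iint W(r)\prod_{i=1}^mF_i(\zeta+b_ir)\,dr\,d\zeta.
$$
Note that $I(W;F_1)=\int W\cdot\frac1L\int F_1$.

\begin{lemma}\label{L:CS}
For $m\geq2$ we have
$$
|I(W;F_1,\dots,F_m)|^2\leq\int I\big(\Delta_tW;\Delta_{(b_1-b_m)t}F_1,\dots,\Delta_{(b_{m-1}-b_m)t}F_{m-1}\big)\,dt,
$$
where the form on the right has coefficients $b_1,\dots,b_{m-1}$.
\end{lemma}

\begin{proof}
Substitute $\zeta-b_mr$ for $\zeta$ and apply the Cauchy--Schwarz inequality in $\zeta$. Since $\int|F_m|^2\leq L$, the left-hand side is at most
$$
\frac1L\int\Big|\int W(r)\prod_{i<m}F_i(\zeta+(b_i-b_m)r)\,dr\Big|^2d\zeta.
$$
Expand the square with variables $r+t$ and $r$, and undo the substitution.
\end{proof}

The second estimate says that a multiplicative derivative of a fixed function can rarely have a large Fourier coefficient at $\xi/\rho$ when its differences are dilated by $\rho$. The reason is that $1/\rho$ is not a polynomial.

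\begin{lemma}\label{L:dilation}
Let $q\geq0$, $m:=2^q$, and let $P\subset(0,\infty)$ be a compact interval. For all $f\in\CB_R$, $k\in\R^q$, and $\xi\neq0$ we have
$$
\int_PR^{-2}\big|\widehat{\Delta_{\rho k}f}(\xi/\rho)\big|^2\,d\rho\ll_{q,P}(R|\xi|)^{-2^{-m}}.
$$
\end{lemma}

\begin{proof}
Let $W_\tau(\rho):=e(-\tau/\rho)\one_P(\rho)$. Expanding the square, we find that the left-hand side equals
\begin{equation}\label{E:expand}
\frac1R\int_{-R}^R\Big(\frac1R\iint W_{\xi t}(\rho)\,\Delta_{\rho k}(\Delta_tf)(\zeta)\,d\rho\,d\zeta\Big)dt.
\end{equation}
The expression in parentheses has the form $I(W_{\xi t};F_1,\dots,F_m)$ with $L=R$. Here each $F_i$ is $\Delta_tf$ or its conjugate, and the coefficients are the numbers $\omega\cdot k$ with $\omega\in\{0,1\}^q$.

We apply Lemma~\ref{L:CS} $m-1$ times, using the Cauchy--Schwarz inequality in the differencing parameters, which lie in $[-|P|,|P|]$. This gives
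$$
|I(W_\tau;F_1,\dots,F_m)|^{2^{m-1}}\ll\int_{[-|P|,|P|]^{m-1}}\Big|\int\Delta_{\mathbf t}W_\tau(\rho)\,d\rho\Big|\,d\mathbf t.
$$
The function $\Delta_{\mathbf t}W_\tau$ is supported on an interval. There it equals $e(-\tau\phi)$, where $\phi$ is the iterated difference of $1/\rho$ with steps $t_1,\dots,t_{m-1}$. For $i=1,2$, the derivative $\phi^{(i)}(\rho)$ is $t_1\cdots t_{m-1}$ times an average of values on $P$ of the derivative of order $m-1+i$ of $1/\rho$. So $\phi'$ is monotone and $|\phi'|\gg|t_1\cdots t_{m-1}|$. By the first derivative test, the inner integral is
$$
\ll\min\{1,|\tau t_1\cdots t_{m-1}|^{-1}\}\leq|\tau t_1\cdots t_{m-1}|^{-1/2}.
$$
Integrating in $\mathbf t$ gives $|I(W_\tau;F_1,\dots,F_m)|\ll|\tau|^{-2^{-m}}$. We insert this in \eqref{E:expand} with $\tau=\xi t$.
\end{proof}

In our application the function varies together with the dilation factor, and the frequency is not known in advance. The third estimate handles both difficulties.

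\begin{lemma}\label{L:sup}
Let $q\geq0$, $C_0\geq1$, $\theta_0>0$, and $\delta_q:=2^{-2^q}/6$. Let $J_0\subset[-C_0,C_0]$ be an interval, and let $\lambda_0\in C^2(J_0)$ satisfy $C_0^{-1}\leq\lambda_0\leq C_0$ and $(\log\lambda_0)''\geq C_0^{-1}$. Let $(f_x)_{x\in[-1,1]}$ be a measurable family of functions that are bounded by $1$ and supported on $[0,R]$. Define
$$
\Phi_x(k,\xi):=R^{-2}\big|\widehat{\Delta_kf_x}(\xi)\big|^2,\qquad
X_{z,v}(\theta):=\int_{[-1,1]\cap(z-J_0)}\Phi_x\Big(\frac v{\lambda_0(z-x)},\lambda_0(z-x)\theta\Big)\,dx.
$$
Then
$$
\int_\R\int_{\R^q}\sup_{|\theta|\geq\theta_0}X_{z,v}(\theta)\,dv\,dz\ll_{q,C_0}R^q(R\theta_0)^{-\delta_q}.
$$
\end{lemma}

\begin{proof}
We have $0\leq\Phi_x\leq1$, and $\Phi_x$ is $O(R)$-Lipschitz in $\xi$. So $X_{z,v}$ is bounded and $O(R)$-Lipschitz. If it takes the value $\tau$ at a point with $|\theta|\geq\theta_0$, then it is at least $\tau/2$ on an interval of length $\gg\tau/R$ inside $\{|\theta|\geq\theta_0\}$. Hence
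$$
\sup_{|\theta|\geq\theta_0}X_{z,v}(\theta)^3\ll R\int_{|\theta|\geq\theta_0}X_{z,v}(\theta)^2\,d\theta.
$$
Also, $X_{z,v}$ vanishes unless $(z,v)$ lies in a fixed box of volume $O(R^q)$. By H\"older's inequality it therefore suffices to show that
\begin{equation}\label{E:L2}
\iint\int_{|\theta|\geq\theta_0}X_{z,v}(\theta)^2\,d\theta\,dv\,dz\ll R^{q-1}(R\theta_0)^{-3\delta_q}.
\end{equation}

We expand the square using two variables $x,x'$. For fixed $x,x',z$ we substitute $k=v/\lambda_0(z-x')$ and $\xi=\lambda_0(z-x')\theta$; the Jacobian is $\asymp1$. With
$$
\rho(z):=\frac{\lambda_0(z-x')}{\lambda_0(z-x)},
$$
the left-hand side of \eqref{E:L2} is
\begin{equation}\label{E:two}
\ll\iint_{[-1,1]^2}\int_{[-R,R]^q}\int_{|\xi|\geq\theta_0/C_0}\Phi_{x'}(k,\xi)\Big(\int\Phi_x\big(\rho(z)k,\xi/\rho(z)\big)\,dz\Big)\,d\xi\,dk\,dx\,dx',
\end{equation}
where $z$ ranges over the interval $(x+J_0)\cap(x'+J_0)$.

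On this interval, $(\log\rho)'(z)=(\log\lambda_0)'(z-x')-(\log\lambda_0)'(z-x)$ has constant sign and absolute value at least $|x-x'|/C_0$. So $\rho$ is monotone, takes values in $[C_0^{-2},C_0^2]$, and satisfies $|\rho'|\gg|x-x'|$. Using $\rho$ as the variable of integration and applying Lemma~\ref{L:dilation}, we see that the integral in parentheses is
$$
\ll\min\big\{1,|x-x'|^{-1}(R\theta_0)^{-6\delta_q}\big\}\leq|x-x'|^{-1/2}(R\theta_0)^{-3\delta_q}.
$$
By Plancherel's theorem, $\int\Phi_{x'}(k,\xi)\,d\xi\leq1/R$. Inserting these two bounds in \eqref{E:two} proves \eqref{E:L2}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:sparse}}
We set
$$
\gamma:=\frac{\varepsilon\delta_s}{8\cdot3^s},\qquad\alpha:=\frac{N^{-\gamma}}3,\qquad\theta_0:=\frac1{10H}.
$$
Below, terms $o(1)$ may depend on $\eta,K,H$, but implied constants do not. All bounds are uniform in $G_1,\dots,G_\ell\in\CL_K$.

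\medskip
\noindent\emph{Step 1: Random differences drawn from $E$.}
For $x\in\R$ let $A^x:=\{r\in[0,R]\colon x+Nr\in E\}$. This set is empty unless $x\in[-U,U]$, and $\int|A^x|\,dx=R|E|\geq3\alpha RU$. Hence the set $E^*:=\{x\colon|A^x|\geq\alpha R\}$ has measure at least $\alpha U$.

Choose $x$ uniformly from $E^*$ and let $A_0:=A^x$. Given $A_{i-1}$, let $k_i$ be the difference of two new independent uniform elements of $A_{i-1}$, and put
$$
A_i:=A_{i-1}\cap(A_{i-1}-k_i),\qquad\text{so that}\quad\one_{A_i}=\Delta_{(k_1,\dots,k_i)}\one_{A^x}.
$$
The conditional density of $k_i$ at $t\in[-R,R]$ is
\begin{equation}\label{E:density}
\frac{|A_{i-1}\cap(A_{i-1}-t)|}{|A_{i-1}|^2}\leq\frac1{|A_{i-1}|}.
\end{equation}
In particular, $|A_i|>0$ almost surely. If $|A_{i-1}|\geq\alpha^{3^{i-1}}R$, then by \eqref{E:density} the conditional probability that $|A_i|<\alpha^{3^i}R$ is at most $2\alpha^{3^i-2\cdot3^{i-1}}\leq2\alpha$. So, outside an event of probability $O(\alpha)$,
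\begin{equation}\label{E:good}
|A_i|\geq\alpha^{3^i}R\qquad\text{for }i=0,\dots,s.
\end{equation}

Independently of these choices and of each other, we choose $u$ with density $p$, and integers $n_1,\dots,n_s$, each the difference of two independent uniform elements of $[H]$. We write $\lambda=\lambda(u)$, and $\E$ for the expectation over all random choices.

\medskip
\noindent\emph{Step 2: Eliminating $G_2,\dots,G_\ell$.}
Define functions in $\CB_Q$ by
$$
F_j(\zeta):=G_j(x+u+\varphi_j(u)+\zeta)\one_{[0,Q]}(\zeta),\qquad F^z(\zeta):=G_1(z+\zeta)\one_{[0,Q]}(\zeta).
$$
Since $h_1=0$, we have $F_1=F^{x+u}$. Let $W_i:=\one_{A_i}/|A_i|$, and consider the form $I$ with $L=Q$ and $b_j=-h_j\lambda$.

For $r\in A_0$ we have $B_N(x+Nr)\geq\eta$. We average \eqref{E:shift} over $r\in A_0$ and $\zeta\in[0,Q]$. Inserting the cutoffs $\one_{[0,Q]}$ costs $O(R/Q)$, so for large $N$
$$
\E\,I(W_0;F_1,\dots,F_\ell)\geq\eta/2.
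$$

The function $\Delta_tW_{i-1}$ equals the density \eqref{E:density} times the weight $W_i$ that corresponds to $k_i=t$. So when Lemma~\ref{L:CS} is applied with the weight $W_{i-1}$, its right-hand side is a conditional expectation over $k_i$ of a form with weight $W_i$. No factor is lost, however small the sets $A_i$ are. Let $c_i:=h_{\ell+1-i}$, a non-zero integer, and for $0\leq i\leq s$ put
$$
\CE_i:=\E\,\frac1Q\int\Delta_{(c_1\lambda k_1,\dots,c_i\lambda k_i,n_{i+1},\dots,n_s)}F^{x+u}(\zeta)\,d\zeta.
$$
Applying Lemma~\ref{L:CS} $s$ times, together with Jensen's inequality and $\int W_s=1$, we obtain
\begin{equation}\label{E:Es}
(\eta/2)^{2^s}\leq\CE_s.
\end{equation}

\medskip
\noindent\emph{Step 3: Replacing the differences by bounded ones.}
We claim that
\begin{equation}\label{E:replace}
\CE_i\leq2\CE_{i-1}+o(1)\qquad\text{for }i=1,\dots,s.
\end{equation}
Let $q:=i-1$ and $k:=(k_1,\dots,k_q)$. For $z\in\R$ and $v\in\R^q$ define
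$$
F_{z,v}:=\Delta_{(c_1v_1,\dots,c_qv_q,n_{i+1},\dots,n_s)}F^z,\qquad d\sigma_{z,v}(\theta):=Q^{-1}|\widehat{F_{z,v}}(\theta)|^2\,d\theta,
$$
where we suppress the dependence on $n_{i+1},\dots,n_s$. The measure $\sigma_{z,v}$ has mass at most $1$, and $Q^{-1}\int\Delta_tF_{z,v}=\int e(\theta t)\,d\sigma_{z,v}(\theta)$. Averaging first over $k_i$ in $\CE_i$, and first over $n_i$ in $\CE_{i-1}$, we get
\begin{align*}
\CE_i&=\E\int\frac{|\widehat{\one_{A_q}}(c_i\lambda\theta)|^2}{|A_q|^2}\,d\sigma_{x+u,\lambda k}(\theta),\\
\CE_{i-1}&=\E\int\big|\E_{m\in[H]}e(m\theta)\big|^2\,d\sigma_{x+u,\lambda k}(\theta).
\end{align*}
The first integrand is at most $1$, and the second is at least $1/2$ when $|\theta|<\theta_0$. So the range $|\theta|<\theta_0$ contributes at most $2\CE_{i-1}$ to $\CE_i$.

Let $\CE_i'$ be the contribution of the range $|\theta|\geq\theta_0$. The event that \eqref{E:good} fails for some index at most $q$ contributes $O(\alpha)$. Off this event, \eqref{E:density} bounds the joint density of $(x,u,k)$ by a constant times
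$$
\alpha^{-1}U^{-2}\prod_{j=0}^{q-1}(\alpha^{3^j}R)^{-1},
$$
and $|A_q|^{-2}\leq\alpha^{-2\cdot3^q}R^{-2}$. The total power of $\alpha^{-1}$ is at most $3^{q+1}\leq3^s$. Therefore, with $\Phi_x(k,\xi):=R^{-2}|\widehat{\Delta_k\one_{A^x}}(\xi)|^2$,
$$
\CE_i'\ll\alpha+\frac{\alpha^{-3^s}}{U^2R^q}\,\E\int_{-U}^U\int_J\int_{\R^q}\int_{|\theta|\geq\theta_0}\Phi_x(k,c_i\lambda(u)\theta)\,d\sigma_{x+u,\lambda(u)k}(\theta)\,dk\,du\,dx,
$$
where the remaining expectation is over $n_{i+1},\dots,n_s$.

We substitute $z=x+u$ and $v=\lambda(u)k$; the Jacobian is $\asymp1$. In the new variables the measure $\sigma_{z,v}$ does not depend on $x$, so we may integrate in $x$ first. Since $\sigma_{z,v}$ has mass at most $1$ and $|c_i|\geq1$, we get
$$
\CE_i'\ll\alpha+\frac{\alpha^{-3^s}}{U^2R^q}\iint\sup_{|\theta|\geq\theta_0}\int_{[-U,U]\cap(z-J)}\Phi_x\Big(\frac v{\lambda(z-x)},\lambda(z-x)\theta\Big)\,dx\,dv\,dz.
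$$
After rescaling $x$ and $z$ by $U$, we apply Lemma~\ref{L:sup} with $J_0=J/U$, $\lambda_0(u)=\lambda(Uu)$, and $f_x=\one_{A^{Ux}}$. By Lemma~\ref{L:Hardy}, its hypotheses hold with $C_0$ depending only on $a$. Hence
$$
\CE_i'\ll\alpha+\alpha^{-3^s}(R\theta_0)^{-\delta_q}.
$$
This is $o(1)$, because $\alpha^{-3^s}\ll N^{\varepsilon\delta_s/8}$ and $R^{-\delta_q}\leq N^{-\varepsilon\delta_s/4}$. We have proved \eqref{E:replace}.

\medskip
\noindent\emph{Step 4: Conclusion.}
By \eqref{E:Es} and \eqref{E:replace} we have $(\eta/2)^{2^s}\leq2^s\CE_0+o(1)$. For fixed $z$,
$$
\E^H_{n\in\Z^s}\frac1Q\int\Delta_nF^z=\frac1Q\int\Psi_HF^z=\frac1Q\int_0^Q\Psi_HG_1(z+\zeta)\,d\zeta+O(H/Q).
$$
Since $u$ is independent of $x$, the variable $z=x+u$ has density $O(1/U)$, and it takes values in $[0,U+a(2N)]$. As $\Psi_HG_1\geq0$, it follows that
$$
\CE_0\ll\frac1U\int_0^{C_1U}\Psi_HG_1(z)\,dz+o(1),
$$
with $C_1$ depending only on $a$. This gives \eqref{E:sparse} for a suitable $C$ and all large $N$.\qed

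\section{Proof of results concerning Hardy field iterates}\label{S:discrete}
In this section $a$ is as in Theorem~\ref{T:discrete}. We put $\tau:=U/N^2$, so that for large $N$
$$
1/N\leq\tau\ll(\log N)^{-3},\qquad a'\asymp N\tau,\qquad a''\asymp\tau\quad\text{on }[N/2,3N].
$$

\subsection{From sums to integrals}
For $G_1,\dots,G_\ell\in\CL_K$, the discrete counterpart of $B_N$ is
$$
D_N(x):=\frac1N\sum_{n=N}^{2N-1}\prod_{j=1}^\ell G_j(x+a(n+h_j)).
$$

\begin{lemma}\label{L:compare}
We have
\begin{equation}\label{E:compare}
\frac1U\int_0^U|D_N(x)-B_N(x)|^2\,dx\ll_K\tau^{2/5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L:=[\tau^{-2/5}]$ and $F_n(x):=\prod_jG_j(x+a(n+h_j))$, and consider the signed measure
$$
\mu_L:=\frac1L\sum_{m=0}^{L-1}\delta_m-\frac1L\one_{[0,L]}(t)\,dt.
$$
All averages in $n$ below are over the integers in $[N,2N)$.

Up to an error $O(L/N)$, we can write $D_N$ and $B_N$ as averages in $n$ of discrete and continuous averages over $[n,n+L)$. For $0\leq t\leq L$ we have $a(n+h_j+t)=a(n+h_j)+ta'(n)+O(L^2\tau)$. Also, translating $F_n$ by at most $\tau^{1/5}$ changes it by $O_K(\tau^{1/5})$. Since $L/N$ and $L^2\tau$ are at most $\tau^{1/5}$, we get
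$$
D_N(x)-B_N(x)=\E_n\int_0^1\!\!\int F_n\big(x+ta'(n)+\beta\tau^{1/5}\big)\,d\mu_L(t)\,d\beta+O_K(\tau^{1/5}).
$$

We pair the main term with a function $f\in L^2(\R)$ supported on $[0,U]$. The result is $\E_n\int F_nf_n$, where
$$
f_n(x):=\int_0^1\!\!\int f\big(x-ta'(n)-\beta\tau^{1/5}\big)\,d\mu_L(t)\,d\beta.
$$
Each $f_n$ is supported on an interval of length $O(U)$, and $|F_n|\leq1$. So the pairing is $\ll U^{1/2}(\E_n\|f_n\|_2^2)^{1/2}$. By duality and Plancherel's theorem, it suffices to show that for every $\xi\neq0$
\begin{equation}\label{E:multiplier}
\min\{1,|\xi|^{-1}\tau^{-1/5}\}\cdot\E_n|\widehat{\mu_L}(\xi a'(n))|^2\ll\tau^{2/5}.
\end{equation}

We have
$$
\widehat{\mu_L}(\theta)=\Big(\frac1L\sum_{m=0}^{L-1}e(-m\theta)\Big)\Big(1-\int_0^1e(-t\theta)\,dt\Big).
$$
The first factor is periodic with mean square $1/L$, and the product is $O(1/L)$ for $|\theta|\leq1/2$. Hence $\int_{-T}^T|\widehat{\mu_L}|^2\ll T/L$ for every $T>0$. Moreover, $|\widehat{\mu_L}|^2$ is $O(L)$-Lipschitz. Replacing the sum by an integral and substituting $\theta=\xi a'(t)$, we find
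$$
\E_n|\widehat{\mu_L}(\xi a'(n))|^2=\frac1N\int_N^{2N}|\widehat{\mu_L}(\xi a'(t))|^2\,dt+O(L|\xi|\tau)\ll\frac1L+L|\xi|\tau.
$$
So the left-hand side of \eqref{E:multiplier} is $\ll1/L+L\tau^{4/5}\ll\tau^{2/5}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:discrete}}
We prove Part~(1). We may assume that the system is ergodic and that the $g_j$ take values in $[-1,1]$. By Theorem~\ref{T:continuous} with $d=1$, the averages \eqref{E:cont} converge almost everywhere to a function $\Lambda(y)$.

We first show that the discrete averages have the same limit. Fix $\kappa$, and let $D_N(x;y)$ and $B_N(x;y)$ be the averages formed from the functions \eqref{E:G}. We integrate \eqref{E:compare} in $y$. Translating $x$ by an integer amounts to applying a power of $S$, so
$$
\int\!\!\int_0^1|D_N(x;y)-B_N(x;y)|^2\,dx\,d\nu(y)\ll_\kappa(\log N)^{-6/5}.
$$
Along $N=N_k$ the right-hand side is $O(k^{-27/25})$, which is summable. So for almost every $y$ we have $D_{N_k}(\cdot\,;y)-B_{N_k}(\cdot\,;y)\to0$ in $L^2[0,1]$. These functions are uniformly Lipschitz, hence they also tend to $0$ at $x=0$.

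The sequence $(a(n))$ is equidistributed modulo $1$ by Boshernitzan's theorem \cite{Bos}. Therefore
$$
\Big|D_N(0;y)-\frac1N\sum_{n=N}^{2N-1}\prod_{j=1}^\ell g_j(S^{[a(n+h_j)]}y)\Big|\leq\ell\kappa+o(1).
$$
We combine this with \eqref{E:chi} and let $\kappa\to0$ along a sequence. It follows that the left-hand side of \eqref{E:formula} exists and equals $\Lambda(y)$ almost everywhere.

Next we identify $\Lambda$. By \eqref{E:chi} and the last assertion of Lemma~\ref{L:shift}, for almost every $y$
\begin{equation}\label{E:Lambda}
\limsup_{N\to\infty}\sup_{x\in[0,1]}|B_N(x;y)-\Lambda(y)|\leq\ell\kappa.
\end{equation}
Since $B_N(1;y)=B_N(0;Sy)$ and $\kappa$ is arbitrary, $\Lambda$ is $S$-invariant and hence constant. Let
$$
\CC(v):=\int_0^1\!\!\int\prod_{j=1}^\ell S^{[u+h_jv]}g_j\,d\nu\,du.
$$
For fixed $t$, the function $x\mapsto\int\prod_jG_{j,y}(x+a(t+h_j))\,d\nu(y)$ has period $1$. So its integral over $[0,1]$ is unchanged when $x$ is replaced by $x-a(t)$. Moreover, $a(t+h_j)-a(t)=h_ja'(t)+O(\tau)$ for $t\in[N,2N]$. Using the Lipschitz bound and then removing $\chi$, we get
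$$
\Big|\int\!\!\int_0^1B_N(x;y)\,dx\,d\nu(y)-\frac1N\int_N^{2N}\CC(a'(t))\,dt\Big|\leq\ell\kappa+o(1).
$$
Together with \eqref{E:Lambda} and Fatou's lemma, this gives
\begin{equation}\label{E:mean}
\Lambda=\lim_{N\to\infty}\frac1N\int_N^{2N}\CC(a'(t))\,dt.
\end{equation}

For $M\in\N$ we have
\begin{equation}\label{E:HK}
\frac1M\int_0^M\CC(v)\,dv=\int_0^1\!\!\int_0^1\frac1M\sum_{m=0}^{M-1}\int\prod_{j=1}^\ell S^{h_jm}\big(S^{[u+h_jv]}g_j\big)\,d\nu\,du\,dv.
\end{equation}
By the Host--Kra convergence theorem and dominated convergence, this tends to a limit $\CC_\infty$. When $t$ is uniform in $[N,2N]$, the variable $v=a'(t)$ has a monotone density of size $O(1/(N\tau))$ on an interval contained in $[0,O(N\tau)]$, and $N\tau\to\infty$. Integration by parts then shows that the limit in \eqref{E:mean} is $\CC_\infty$. This proves \eqref{E:formula}.

We prove Part~(2). We apply Part~(1) to the countably many choices of $\ell$, $h_j\in\Z$, and $g_j\in\{g,\overline g\}$. For almost every $y$ all the correlations \eqref{E:corr} of $(g(S^{[a(n)]}y))$ then exist, so the Furstenberg system is unique. Multiplying all $h_j$ by $r\in\N$ does not change the right-hand side of \eqref{E:formula}, as the substitution $v\mapsto v/r$ shows. The remaining assertions follow from Part~(1) of Theorem~\ref{T:known}.\qed

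\subsection{Proof of Corollaries~\ref{C:wm} and \ref{C:zero}}

\begin{proof}[Proof of Corollary~\ref{C:wm}]
For a weak mixing system and distinct $h_j$, the right-hand side of \eqref{E:HK} tends to $\prod_j\int g_j\,d\nu$. We apply \eqref{E:formula} with each $g_j$ a monomial in $g$ and $\overline g$. This shows that for almost every $y$ the correlations of $(g(S^{[a(n)]}y))$ are those of the product measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:zero}]
Let $x$ be a point for which the sequence $b(n):=g(S^{[a(n)]}x)$ satisfies Part~(2) of Theorem~\ref{T:discrete} and has mean $\E(g|\CI_S)(x)$. Almost every point qualifies, by that theorem and the case $\ell=1$ of \eqref{E:formula}.

Let $w$ be a bounded ergodic sequence of zero entropy. Every sequence of scales has a subsequence along which the empirical measures of the pair $(b,w)$ converge. The limit is a joining of the Furstenberg system of $b$ with a Furstenberg system of $w$. By Part~(2) of Theorem~\ref{T:known} it is the product joining. So along this subsequence the mean of $bw$ is the product of the means of $b$ and $w$. This proves Part~(1).

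For Part~(2) we take $w(n):=f(T^nx)$, and use Part~(3) of Theorem~\ref{T:known} and Birkhoff's theorem.
\end{proof}

\end{document}
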